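\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Specialthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\sP{{\mathcal P}}
\def\sC{{\mathcal C}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tv}{Tv}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Linearity of Automorphism Groups]{Linearity of Automorphism Groups of Right-Angled Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charney asked which right-angled Artin groups $A_\Gamma$ have a linear automorphism group. We answer this for every graph $\Gamma$ without a separating intersection of links: $\Aut(A_\Gamma)$ is linear if and only if every vertex dominating one of its neighbours is central. We also answer it for every chordal graph. For an arbitrary graph we determine when the subgroup generated by inner automorphisms and transvections is linear.
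\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}

A group is called linear if it embeds in $\GL_n(K)$ for some field $K$. Let $\Gamma$ be a finite simple graph and $A_\Gamma$ its right-angled Artin group, in which the generators are the vertices and adjacent vertices commute. For which $\Gamma$ is $\Aut(A_\Gamma)$ linear?

This question is due to Charney (see the appendix of \cite{am}). Complete graphs give the linear groups $\GL_n(\Z)$. Graphs without edges give $\Aut(F_n)$, which is linear for $n=2$ by \cite{dfg} and \cite{kr}, and is not linear for $n \ge 3$ by \cite{fp}.

To describe what happens in between, write $\lk(v)$ for the set of neighbours of a vertex $v$ and $\st(v) = \lk(v) \cup \{v\}$. Call $v$ {\em central} if $\st(v) = \Gamma$. For distinct vertices $v,w$ we write $v \le w$, and say that $w$ {\em dominates} $v$, if $\lk(v) \subset \st(w)$. By \cite{se} and \cite{la}, $\Aut(A_\Gamma)$ is generated by symmetries of $\Gamma$, inversions of generators and automorphisms of the following two kinds (generators not mentioned are fixed):
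\begin{itemize}
\item the {\em transvections} $v \mapsto vw$ and $v \mapsto wv$, where $v \le w$;
\item the {\em partial conjugations} $\pi_{a,C}$, which send each $z \in C$ to $aza^{-1}$, where $C$ is a union of components of $\Gamma \setminus \st(a)$.
\end{itemize}
Symmetries and inversions generate a finite group which normalizes the subgroup generated by transvections and partial conjugations. So the latter has finite index.

We know of one general result in each direction. Aramayona and Mart\'inez-P\'erez \cite{am} observed that the argument of Formanek and Procesi \cite{fp} gives:

\begin{thm}[Formanek--Procesi, Aramayona--Mart\'inez-P\'erez]\label{thm:fp}
Suppose $v,w,w'$ are distinct, pairwise non-adjacent vertices with $v \le w$ and $v \le w'$. Then the subgroup of $\Aut(A_\Gamma)$ generated by the inner automorphisms and the transvections $v \mapsto vw$, $v \mapsto vw'$ is not linear.
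\end{thm}

A {\em separating intersection of links} (SIL) is a pair of distinct non-adjacent vertices $a,b$ such that some component of $\Gamma \setminus (\lk(a) \cap \lk(b))$ contains neither $a$ nor $b$. The following is proved in \cite{crsv}.

\begin{thm}[Charney--Ruane--Stambaugh--Vijayan]\label{thm:crsv}
If $\Gamma$ has no SIL then the partial conjugations generate a right-angled Artin group.
\end{thm}

Right-angled Artin groups are linear \cite{hu}, so $\Aut(A_\Gamma)$ is linear when there are neither SILs nor transvections.

Transvections change the picture. Take $A_\Gamma = \Z^2 * \Z = \langle v,w \rangle * \langle u \rangle$. There is no SIL and Theorem \ref{thm:fp} does not apply. The transvection $v \mapsto vw$ and conjugation by $v$ generate a Heisenberg group whose centre is generated by conjugation by $w$. The same transvection fixes the free group $\langle w,u \rangle$ pointwise. We will see that these two facts cannot coexist in a linear group. They lead to the condition
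\begin{equation}\label{T1}\tag{T1}
\text{if $v \le w$ and $v,w$ are adjacent then $w$ is central.}
\end{equation}
In the absence of SILs this is the only obstruction.

\begin{Specialthm}\label{main1}
Suppose $\Gamma$ has no SIL. Then $\Aut(A_\Gamma)$ is linear if and only if $\Gamma$ satisfies \eqref{T1}. In that case it is linear over $\C$.
\end{Specialthm}

For a general graph let $\Tv(A_\Gamma)$ be the subgroup generated by the inner automorphisms and all transvections, and consider also the condition
\begin{equation}\label{T2}\tag{T2}
\text{two distinct vertices dominating the same vertex are adjacent.}
\end{equation}

\begin{Specialthm}\label{main2}
Let $\Gamma$ be any finite simple graph. Then $\Tv(A_\Gamma)$ is linear if and only if $\Gamma$ satisfies \eqref{T1} and \eqref{T2}. In that case it is linear over $\C$.
\end{Specialthm}

These results also settle Charney's question for chordal graphs, with or without SILs. By \cite{dr} these are the graphs for which $A_\Gamma$ is coherent.

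\begin{Specialthm}\label{main3}
Suppose $\Gamma$ is chordal. Then $\Aut(A_\Gamma)$ is linear if and only if $A_\Gamma$ is $\Z^k$ or $\Z^k \times F_2$ for some $k \ge 0$.
\end{Specialthm}

\begin{Remark}
We do not decide the linearity of the whole of $\Aut(A_\Gamma)$ for a general graph which satisfies \eqref{T1} and \eqref{T2} and has a SIL. See section \ref{s:rest}.
\end{Remark}

Most of the work lies in proving linearity. One cannot hope to embed a finite index subgroup of $\Aut(A_\Gamma)$ in a right-angled Artin group, because the groups in Theorem \ref{main1} may contain Gersten's group (section \ref{s:char}). Instead we build a faithful representation of $A_\Gamma$ whose isomorphism class is fixed by the relevant automorphisms.

Section \ref{s1} proves that \eqref{T1} is necessary. Section \ref{s2} constructs the representations of graph products, of $F_2$ and of free abelian groups which serve as ingredients. Section \ref{s3} assembles them into the invariant representation (Theorem \ref{thm:inv}) and section \ref{s4} deduces Theorems \ref{main1}, \ref{main2} and \ref{main3}.

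\section{An Obstruction to Linearity}\label{s1}

Non-linear amalgams of linear groups have been known since the work of Wehrfritz \cite{we}. The one relevant here joins a Heisenberg group to $\Z^2$ along a cyclic subgroup.

\begin{prop}\label{prop:heis}
Let $G$ be a group with elements $d,v,w,u$ such that $dvd^{-1} = vw$, the element $w$ commutes with $d$ and $v$, and $u$ commutes with $d$. If $w$ and $u$ generate a free group of rank two then $G$ is not linear.
\end{prop}
\begin{proof}
Suppose $G \subset \GL_n(K)$ with $K$ algebraically closed. Each generalized eigenspace of $w$ is preserved by $d$ and $v$, so $w$ has determinant one on it. Hence some power $w^m$ with $m \ge 1$ is unipotent. Since $w$ has infinite order, $K$ has characteristic zero. Replacing $v,w$ by $v^m,w^m$ preserves the hypotheses, so we can assume $w$ is unipotent.

Let $d_1$ and $v_1$ be the unipotent parts of $d$ and $v$, and put
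$$W = \log w, \qquad Y = \log d_1, \qquad Z = \log v_1.$$
Taking unipotent parts in $v^{-1}dv = wd$ gives $v^{-1}d_1v = wd_1$, that is $d_1vd_1^{-1} = vw$. Taking unipotent parts again and then logarithms gives $d_1Zd_1^{-1} = Z + W$. So the nilpotent operator $\mathrm{Ad}(d_1) - 1$ sends $Z$ to $W$ and $W$ to $0$. Since $\mathrm{ad}(Y) = \log \mathrm{Ad}(d_1)$ we get $[Y,Z] = W$.

Let $R$ be the linear span of the group $\langle w,u \rangle$. It is an algebra containing $W$, and it commutes with $d$ and hence with $Y$. For $r \in R$ we find
$$\tr(Wr) = \tr([Y,Z]r) = \tr(Z[r,Y]) = 0.$$
Thus the trace vanishes on the two-sided ideal $J \subset R$ generated by $W$. Applying this to powers shows that every element of $J$ is nilpotent. The normal closure of $w$ in $\langle w,u \rangle$ lies in $1+J$, so it is unipotent and therefore nilpotent. But it is a non-abelian free group.
\end{proof}

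\begin{cor}\label{cor:nec}
If $\Tv(A_\Gamma)$ is linear then $\Gamma$ satisfies \eqref{T1} and \eqref{T2}.
\end{cor}
\begin{proof}
Suppose $v \le w$ are adjacent and $u \notin \st(w)$. The subgroup $\langle w,u \rangle$ of $A_\Gamma$ is free of rank two, so it meets the centre trivially. Proposition \ref{prop:heis} then applies to the transvection $d: v \mapsto vw$ and the conjugations by $v$, $w$ and $u$. This proves \eqref{T1}.

Now suppose $v$ is dominated by distinct non-adjacent vertices $w,w'$. Neither is central, so by \eqref{T1} neither is adjacent to $v$. This contradicts Theorem \ref{thm:fp}.
\end{proof}

\section{Three Constructions of Representations}\label{s2}

\subsection{Coupling}\label{s:coup}

Let $V = \bigoplus_x E_x$ be a finite direct sum of vector spaces with projections $\pr_x$. Suppose we are given linear maps $M_x: V \rightarrow E_x$ with $M_x(E_x) = 0$. For $g \in \GL(E_x)$ set
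$$\hat g = 1 + (g-1)(\pr_x + M_x).$$
The map $\pr_x + M_x$ is a projection onto $E_x$, and $\hat g$ acts as $g$ on its image and trivially on its kernel. So $g \mapsto \hat g$ is a homomorphism $\GL(E_x) \rightarrow \GL(V)$. If $y \ne x$ and $h \in \GL(E_y)$ then
\begin{equation}\label{eq:prod}
(\hat g - 1)(\hat h - 1) = (g-1)M_x(h-1)(\pr_y + M_y).
\end{equation}
In particular $\hat g$ and $\hat h$ commute if $(g-1)M_x(h-1) = 0$ and $(h-1)M_y(g-1) = 0$.

\subsection{Chains in a word}\label{s:chain}

Consider positions $1, \dots, n$, each carrying a label. Suppose that a reflexive and symmetric relation, called {\em interaction}, is given on the labels. Let $\prec$ be the partial order generated by declaring $i \prec j$ whenever $i<j$ and the labels of $i$ and $j$ interact.

Let $N_1, \dots, N_n$ be operators with $N_jN_i = 0$ whenever the labels of $i$ and $j$ do not interact. For $S = \{i_1 < \dots < i_k\}$ write $N_S = N_{i_k} \cdots N_{i_1}$. Then $N_S = 0$ unless $S$ is a chain for $\prec$, so that
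\begin{equation}\label{eq:chain}
(1+N_n) \cdots (1+N_1) = \sum_{S \text{ a chain}} N_S.
\end{equation}

\begin{lem}\label{lem:chain}
Let $y_1, \dots, y_m$ be distinct labels. There is a chain $\sC$ of positions carrying these labels such that:
\begin{enumerate}
\item any chain containing at least as many positions labelled $y_j$ as $\sC$ does, for every $j$, contains exactly the same positions with these labels;
\item no position outside $\sC$ carrying one of these labels is comparable with every member of $\sC$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j = 1, \dots, m$ in turn, select every position labelled $y_j$ which is comparable with all positions selected earlier. Positions with the same label are comparable, so the result is a chain $\sC$, and (2) is clear. Suppose a chain agrees with $\sC$ on the labels $y_1, \dots, y_{j-1}$. Then its positions labelled $y_j$ are among those of $\sC$. This gives (1) by induction on $j$.
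\end{proof}

\subsection{Graph products}\label{s:gp}

Let $\Delta$ be a finite set with a symmetric, irreflexive relation which we call being {\em linked}, and let $G_s$ ($s \in \Delta$) be groups. Let $B$ be their free product modulo the relations saying that $G_s$ and $G_r$ commute whenever $s \ne r$ are not linked.

A {\em detecting representation} of a group $G$ is a finite-dimensional complex representation $E$ together with $e \in E$ and $f \in E^*$ such that $f((g-1)e) \ne 0$ for all $g \ne 1$. The {\em standard} detecting representation of $\Z$ has basis $e,p$. The generator acts by $e \mapsto e+p$, $p \mapsto p$, and $f(e) = 0$, $f(p) = 1$.

Suppose each $G_s$ has a detecting representation $(E_s,e_s,f_s)$. Choose indeterminates $t_s$, let $K = \C(t_s : s \in \Delta)$ and extend scalars to $K$. Let
$$V_0 = K \oplus \bigoplus_{s \in \Delta} E_s, \qquad \ell_s = f_0 + \sum_{r \text{ linked to } s} f_r \in V_0^*,$$
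where $f_0$ is the coordinate on the first summand (it is there only to ensure $\ell_s \ne 0$). Apply section \ref{s:coup} with $M_s = t_s\, e_s \otimes \ell_s$. By \eqref{eq:prod} the formula
$$\rho_0(g) = \hat g = 1 + (g-1)\pr_s + t_s\, (g-1)e_s \otimes \ell_s \qquad (g \in G_s)$$
defines a representation of $B$.

Linearity of graph products is known (see \cite{hu}, \cite{hw} and \cite{bn}), and proving faithfulness by isolating a leading coefficient is a classical method (see \cite{sh}). We include the argument because we need the second statement below.

\begin{prop}\label{prop:gp}
\begin{enumerate}
\item The representation $\rho_0$ is faithful.
\item Suppose $G_s = \langle \gamma_s \rangle$ and $G_r = \langle \gamma_r \rangle$ are infinite cyclic with their standard detecting representations, where $s=r$ is allowed. If $h \in B$ and $h\gamma_sh^{-1}$ does not commute with $\gamma_r$ then $\ell_r(\rho_0(h)p_s) \ne 0$.
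\end{enumerate}
\end{prop}
\begin{proof}
Write $h \ne 1$ as $g_n \cdots g_1$ with $g_i \in G_{s_i}$ and $n$ minimal. Label position $i$ by $s_i$ and let two labels interact if they are equal or linked. By minimality, any two positions with the same label are separated by a position whose label is linked to it. Put $N_i = \hat g_i - 1$. Then \eqref{eq:chain} applies, by \eqref{eq:prod}.

Let $\sC = \{i_1 < \dots < i_k\}$ be the chain of Lemma \ref{lem:chain} for the set of all labels. It is a maximal chain. Hence $i_1$ is minimal, $i_k$ is maximal and consecutive members of $\sC$ have linked labels. The operator $N_i$ has degree one in $t_{s_i}$ and involves no other indeterminate. So by Lemma \ref{lem:chain} the monomial $\prod_{i \in \sC} t_{s_i}$ occurs only in the term $N_\sC$. Its coefficient in $\rho_0(h)$ is
\begin{equation}\label{eq:lead}
\Big( \prod_{i \in \sC \setminus \{i_k\}} f_{s_i}\big((g_i-1)e_{s_i}\big) \Big) \cdot (g_{i_k}-1)e_{s_{i_k}} \otimes \ell_{s_{i_1}} \ne 0.
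\end{equation}
This proves (1).

For (2), let $Z_s$ be generated by all $G_q$ with $q$ not linked to $s$, including $q=s$, and define $Z_r$ in the same way. The group $Z_s$ commutes with $\gamma_s$ and fixes $p_s$. The group $Z_r$ commutes with $\gamma_r$ and fixes $\ell_r$. So we can assume $h$ has the least $n$ in its double coset $Z_rhZ_s$.

If $h=1$ then $r$ and $s$ are linked and $\ell_r(p_s) = 1$. Otherwise, the factor $g_{i_1}$ can be moved to the right end of the word and the factor $g_{i_k}$ can be moved to the left end. By the choice of $h$ it follows that $s_{i_1}$ is linked to $s$ and $s_{i_k}$ is linked to $r$. Applying \eqref{eq:lead} to $p_s$ and then applying $\ell_r$ therefore gives a non-zero number.
\end{proof}

\subsection{The free group of rank two}

\begin{lem}\label{lem:f2}
The group $F_2$ has a detecting representation $(E,e,f)$ with the following property. For each transvection $\beta$ of $F_2$ there is a $\sigma \in \GL(E)$ fixing $e$ and $f$ such that $\sigma g \sigma^{-1} = \beta(g)$ on $E$ for all $g \in F_2$.
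\end{lem}
\begin{proof}
By \cite{dfg} the braid group $B_4$ contains $F_2$ as a normal subgroup, and conjugation in $B_4$ induces every automorphism of $F_2$ with determinant one on $\Z^2$. The Lawrence--Krammer representation of $B_4$ is faithful when its two parameters are algebraically independent \cite{kr}. It is unitary for parameters in a non-empty open subset of $S^1 \times S^1$ \cite{bu}. So $B_4$ has a faithful unitary representation $U$.

Let $F_2$ act on $E = \End(U)$ by left multiplication, let $e$ be the identity and let $f$ be the trace. A unitary matrix with trace $\dim U$ is the identity, so this representation is detecting. For $\sigma$ take conjugation by a braid inducing $\beta$.
\end{proof}

\subsection{Free abelian groups}

The next lemma is what allows us to realize transvections. Let $I$ be a non-empty finite set, $T = \Z^I$ and $\one = (1, \dots, 1) \in T$. For $i \in I$ let $H_i = \{D \in T : D_i = 0\}$, and let $J_i$ be the standard representation of $\Z$ with $T$ acting through the coordinate $D_i$.

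\begin{lem}\label{lem:bal}
There is a finite-dimensional complex representation $E'$ of $T$ such that $E = E' \oplus \bigoplus_{i \in I} J_i$ has the following property. For all $i,j \in I$ there is a $\tau \in \GL(E)$ such that
$$\tau D \tau^{-1} = D - D_j \one \quad \text{ on $E$, for all } D \in H_i.$$
Here the right hand side is computed in $T$.
\end{lem}
\begin{proof}
Each $H_i$ maps isomorphically onto $\overline{T} = T/\Z\one$, and the resulting isomorphism $H_i \rightarrow H_j$ is $D \mapsto D - D_j\one$. So we must arrange that the restrictions $E|_{H_i}$, viewed as representations of $\overline{T}$, are all isomorphic.

Let $\lambda$ be a partition of $I$ and $X$ one of its parts. Let $S(\lambda) \subset \C^I$ be the space of vectors constant on each part and $S(\lambda,X) \subset S(\lambda)$ the space of those which vanish on $X$. Define representations
$$E(\lambda,X) = \C \oplus \C^I/S(\lambda,X) \ \text{ of } T, \qquad \overline{E}(\lambda) = \C \oplus \C^I/S(\lambda) \ \text{ of } \overline{T},$$
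in both cases by $D \cdot (c,u) = (c,u+cD)$. If $\lambda$ is the partition into singletons then $E(\lambda,\{i\}) \cong J_i$.

Let $\lambda(X,i)$ be obtained from $\lambda$ by merging $X$ with the part containing $i$. It equals $\lambda$ if $i \in X$ and has one part fewer otherwise. The intersection of $S(\lambda,X)$ with $H_i \otimes \C$ consists of the vectors in $S(\lambda(X,i))$ which vanish at $i$. Hence, as representations of $\overline{T}$,
$$E(\lambda,X)|_{H_i} \cong \overline{E}(\lambda(X,i)) \oplus (\text{a trivial representation}).$$

We take $E = \bigoplus E(\lambda,X)^{\oplus n(\lambda,X)}$. The multiplicities will be invariant under permutations of $I$ and are chosen by descending induction on the number of parts. For the partition into singletons put $n(\lambda,X) = 1$. For any other $\lambda$ let
$$c(\lambda,i) = \sum_{\substack{(\mu,Y):\ \mu \ne \lambda \\ \mu(Y,i) = \lambda}} n(\mu,Y).$$
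This involves only multiplicities already chosen. If $i$ and $i'$ lie in the same part of $\lambda$ then their transposition preserves $\lambda$, so $c(\lambda,i) = c(\lambda,i')$. We may therefore define
$$n(\lambda,X) = \max_{j \in I} c(\lambda,j) - c(\lambda,i) \qquad \text{for any } i \in X.$$
These integers are non-negative and again invariant under permutations.

The number of summands $\overline{E}(\lambda)$ in $E|_{H_i}$ is now $1$ for the partition into singletons and $\max_j c(\lambda,j)$ otherwise. It does not depend on $i$. So the restrictions agree up to trivial summands, and they are isomorphic because they have the same dimension.
\end{proof}

\section{An Invariant Faithful Representation}\label{s3}

Throughout this section $\Gamma$ has no central vertex and satisfies \eqref{T1} and \eqref{T2}. So $v \le w$ implies that $v,w$ are not adjacent and $\lk(v) \subset \lk(w)$.

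Call a vertex {\em high} if no vertex dominates it. An {\em admissible system} assigns to each high vertex $a$ a partition $\sP_a$ of $\Gamma \setminus \st(a)$ into unions of components, such that:
\begin{itemize}
\item[(P1)] if $v \le a$ then $\{v\}$ is a part of $\sP_a$;
\item[(P2)] if $a \ne b$ are non-adjacent high vertices then each part of $\sP_a$ not containing $b$ lies inside the part of $\sP_b$ containing $a$.
\end{itemize}
The goal of this section is:

\begin{thm}\label{thm:inv}
Given an admissible system, there is a faithful finite-dimensional complex representation $\rho$ of $A_\Gamma$ such that $\rho \circ \alpha \cong \rho$ whenever $\alpha$ is a transvection or $\alpha = \pi_{a,C}$ with $a$ high and $C \in \sP_a$.
\end{thm}

We construct $\rho$ over a field of rational functions over $\C$ in finitely many variables. This is enough since such a field embeds in $\C$.

\subsection{The domination relation}

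If $v \le w \le x$ then $x = v$. Indeed, otherwise $v \le x$ and \eqref{T2} makes $w$ and $x$ adjacent, which is impossible since $w \le x$. So a vertex $v$ which is not high is of one of two kinds.
\begin{itemize}
\item It belongs to a pair of {\em twins} $v \le v' \le v$. Twins have the same link and take part in no other domination.
\item It dominates no vertex and every vertex dominating it is high. We then call it {\em low}.
\end{itemize}

\begin{lem}\label{lem:comp}
Suppose $z \le w$, neither $z$ nor $w$ lies in $\st(a)$, and $a$ does not dominate $z$. Then $z$ and $w$ lie in the same component of $\Gamma \setminus \st(a)$.
\end{lem}
\begin{proof}
Some neighbour of $z$ lies outside $\st(a)$, and it is also a neighbour of $w$.
\end{proof}

\subsection{An auxiliary graph product}

Let $\Gamma^+$ be obtained from $\Gamma$ by replacing each low vertex $v$ by two {\em halves} $v^+$ and $v^-$. Two vertices of $\Gamma^+$ are adjacent if their images in $\Gamma$ are adjacent. In particular $v^+$ and $v^-$ are not adjacent, and $\Gamma^+$ has no central vertex.

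A {\em block} is a high vertex, a half or a pair of twins. Since twins have the same link it makes sense to say that two blocks are adjacent.

For $a$ high, let $\sP_a^+$ be the partition of $\Gamma^+ \setminus \st(a)$ obtained by taking the preimages of the parts of $\sP_a$ and then splitting $\{v^+,v^-\}$ into two parts for every $v \le a$. Each block outside $\st(a)$ lies in a single part (for twins this is Lemma \ref{lem:comp}). Property (P2) still holds, because a part containing a high vertex is never split.

We now define a graph product $B$ as in section \ref{s:gp}. The set $\Delta$ consists of
\begin{itemize}
\item the pairs $(a,C)$ with $a$ high and $C \in \sP_a^+$, with group $\Z = \langle \gamma_{a,C} \rangle$;
\item the halves $v^\pm$, with group $\Z = \langle \gamma_{v^\pm} \rangle$;
\item the pairs of twins, with the free group on the two twins.
\end{itemize}
Each element of $\Delta$ belongs to a block, the pair $(a,C)$ belonging to $a$. Say that $(a,C)$ {\em faces} the blocks contained in $C$, and that a half or a pair of twins faces every other block not adjacent to it. Two elements of $\Delta$ are linked if each faces the block of the other.

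Elements belonging to the same block or to adjacent blocks are not linked. So there is a homomorphism
$$j: A_{\Gamma^+} \rightarrow B, \qquad a \mapsto \prod_{C \in \sP_a^+} \gamma_{a,C}, \qquad v^\pm \mapsto \gamma_{v^\pm},$$
which sends each twin to itself. The following lemma adapts the idea behind Theorem \ref{thm:crsv}.

\begin{lem}\label{lem:j}
The homomorphism $j$ is injective.
\end{lem}
\begin{proof}
Send $\gamma_{a,C}$ to $\pi_{a,C} \in \Aut(A_{\Gamma^+})$, and send the generators attached to halves and twins to the corresponding inner automorphisms. We check that unlinked elements of $\Delta$ give commuting automorphisms.

This is immediate if their blocks are equal or adjacent. If the blocks are distinct and non-adjacent then one of the two elements is a pair $(a,C)$ with $C$ not containing the other block. If that block is a half or a pair of twins then $\pi_{a,C}$ fixes it, and so commutes with conjugation by its vertices. Otherwise the other element is $(b,C')$ with $b \notin C$. By (P2) the set $C \cup \{a\}$ is either contained in $C'$ or disjoint from it. In the first case both composites of $\pi_{a,C}$ and $\pi_{b,C'}$ conjugate the vertices of $C$ by $ba$. In the second case both conjugate them by $a$. On the remaining vertices both composites agree with $\pi_{b,C'}$.

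We obtain a homomorphism $B \rightarrow \Aut(A_{\Gamma^+})$ whose composite with $j$ is the conjugation action. This action is faithful since $\Gamma^+$ has no central vertex.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inv}}

\subsubsection{Part I: Construction of $\rho$}

Give the cyclic groups above their standard detecting representations and give the free groups the representation of Lemma \ref{lem:f2}. Section \ref{s:gp} provides $V_0$, the maps $M_s$ and the representation $\rho_0$ of $B$.

For each high vertex $a$ apply Lemma \ref{lem:bal} with $I = \sP_a^+$. We get a representation
$$E_a = E_a' \oplus \bigoplus_{C \in \sP_a^+} E_{(a,C)} \quad \text{ of } \quad T_a = \Z^{\sP_a^+}.$$
For each $v \le a$ we also get $\tau_{a,v} \in \GL(E_a)$ such that
\begin{equation}\label{eq:tau}
\tau_{a,v} D \tau_{a,v}^{-1} = D - D_{v^+}\one \quad \text{ whenever } D \in T_a \text{ and } D_{v^-} = 0.
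\end{equation}
Extend scalars to $K$ and let
$$V = V_0 \oplus \bigoplus_{a \text{ high}} E_a' = K \oplus \bigoplus_{x \text{ a block}} E_x.$$
Extend $\ell_s$ and $M_s$ by zero on the spaces $E_a'$ and put $M_a = \sum_C M_{(a,C)}$. From now on $\hat g$ refers to section \ref{s:coup} applied to the decomposition into blocks. Define
$$\rho(z) = \begin{cases}
\hat\one, \text{ where } \one \in T_z, & \text{if $z$ is high,} \\
\hat z & \text{if $z$ is a twin,} \\
\hat\gamma_{z^+}\, \theta_z\, \hat\gamma_{z^-}, \text{ where } \theta_z = \prod_{a \ge z} \hat\tau_{a,z}, & \text{if $z$ is low.}
\end{cases}$$
If $x,y$ are adjacent blocks then $M_x(E_y) = 0$. So the factors of $\theta_z$ commute, by \eqref{T2} and \eqref{eq:prod}.

Suppose $z,z'$ are adjacent vertices of $\Gamma$. A vertex dominating $z$ is adjacent to $z'$, and hence to every vertex dominating $z'$. So every block used in $\rho(z)$ is adjacent to every block used in $\rho(z')$. By \eqref{eq:prod} it follows that
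\begin{equation}\label{eq:adj}
(\rho(z)^{\pm 1} - 1)(\rho(z')^{\pm 1} - 1) = 0
\end{equation}
for all choices of signs. In particular $\rho$ is a representation of $A_\Gamma$.

Let $A_0$ be generated by the vertices which are not low. It is a subgroup of both $A_\Gamma$ and $A_{\Gamma^+}$. By construction it preserves $V_0$, and
\begin{equation}\label{eq:a0}
\rho(h)|_{V_0} = \rho_0(j(h)) \quad \text{ for } h \in A_0.
\end{equation}

\subsubsection{Part II: Proof that $\rho$ is invariant}

Let $\beta$ be a transvection between a pair of twins $x$ and let $\sigma \in \GL(E_x)$ be as in Lemma \ref{lem:f2}. Since $\sigma$ fixes $e_x$ and $f_x$ we have $(\sigma - 1)M_x = 0$ and $M_y(\sigma - 1) = 0$ for all $y \ne x$. So $\hat\sigma$ commutes with the operators coming from all other blocks, and it conjugates $\rho$ to $\rho \circ \beta$.

Now fix a high vertex $a$ and $D \in T_a$. Let $y \ne a$ be a block. We claim that
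\begin{itemize}
\item[($*$)] $\hat D$ commutes with $\hat g$ for all $g \in \GL(E_y)$ if $y$ is adjacent to $a$, or if $y$ lies in a part $C \in \sP_a^+$ with $D_C = 0$.
\end{itemize}
The first case is clear. In the second, $M_a(E_y) \subset E_{(a,C)}$ and $D$ acts trivially on $E_{(a,C)}$. Moreover $(D-1)E_a$ lies in the sum of the other summands of $E_a$, on which $M_y$ vanishes. So ($*$) follows from \eqref{eq:prod}.

We compute $\hat D \rho(z) \hat D^{-1}$ for each vertex $z$ of $\Gamma$. If $z \in \st(a)$ it equals $\rho(z)$, because either $z=a$ or every block used in $\rho(z)$ is adjacent to $a$.

Next suppose $z \notin \st(a)$ and $a$ does not dominate $z$. Let $C \in \sP_a^+$ be the part containing the preimage of $z$. By Lemma \ref{lem:comp} every block used in $\rho(z)$ is adjacent to $a$ or lies in $C$. Applying ($*$) to $D - D_C\one$ gives
$$\hat D \rho(z) \hat D^{-1} = \rho(a^{D_C} z a^{-D_C}).$$

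Finally suppose $z = v \le a$, and assume first that $D_{v^-} = 0$. Put $D' = D - D_{v^+}\one$. By ($*$), the operator $\hat D$ commutes with $\hat\gamma_{v^-}$ and the operator $\hat D'$ commutes with $\hat\gamma_{v^+}$. Both commute with $\hat\tau_{b,v}$ for $b \ne a$, since $b$ is adjacent to $a$ by \eqref{T2}. So \eqref{eq:tau} gives
$$\rho(v) \hat D \rho(v)^{-1} = \hat D' = \rho(a)^{-D_{v^+}} \hat D,$$
that is $\hat D \rho(v) \hat D^{-1} = \rho(a^{D_{v^+}}v)$. For general $D$ we apply this to $D - D_{v^-}\one$ and obtain
$$\hat D \rho(v) \hat D^{-1} = \rho(a^{D_{v^+}} v\, a^{-D_{v^-}}).$$

Thus suitable choices of $D$ conjugate $\rho$ to $\rho \circ \alpha$ when $\alpha$ is $v \mapsto av$ or $v \mapsto va$ with $v \le a$, and when $\alpha = \pi_{a,C}$ with $C \in \sP_a$. Every transvection is of this form or is between twins, so invariance is proved.

\subsubsection{Part III: Proof that $\rho$ is faithful}

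We use the normal form in a right-angled Artin group \cite{se}, \cite{gr}. A word is {\em reduced} if between any occurrence of a letter $z$ and any occurrence of $z^{-1}$ there is a letter whose vertex is outside $\st(z)$. Every element is represented by a reduced word, and a non-empty reduced word is non-trivial.

Let $g = z_n^{\epsilon_n} \cdots z_1^{\epsilon_1}$ be a non-empty reduced word in $A_\Gamma$, with $\epsilon_i = \pm 1$. If no $z_i$ is low then $\rho(g) \ne 1$ by \eqref{eq:a0}, Lemma \ref{lem:j} and Proposition \ref{prop:gp}. So assume that some $z_i$ is low.

Label position $i$ by $z_i$ and let two labels interact if they are not adjacent. Put $N_i = \rho(z_i)^{\epsilon_i} - 1$. By \eqref{eq:adj} the expansion \eqref{eq:chain} holds for $\rho(g)$. We view it as a polynomial in the variables $t_{v^\pm}$, with coefficients in the ring of polynomials in the remaining variables.

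The variables $t_{v^+}$ and $t_{v^-}$ occur in $N_i$ only if $z_i = v$, and then with degree at most one each. The coefficient of $t_{v^+}t_{v^-}$ in $N_i$ is
$$\ell_{v^+}(\theta_v p_{v^-})\, p_{v^+} \otimes \ell_{v^-} \ \text{ if } \epsilon_i = 1, \qquad \ell_{v^-}(\theta_v^{-1} p_{v^+})\, p_{v^-} \otimes \ell_{v^+} \ \text{ if } \epsilon_i = -1.$$
When all the variables are set to zero, $\theta_v$ fixes $p_{v^\pm}$. The two scalars then become $1$, because $v^+$ and $v^-$ are linked. So in both cases the coefficient is a non-zero multiple of $p_{x(i)} \otimes \ell_{y(i)}$, where
$$(x(i),y(i)) = (v^+,v^-) \ \text{ if } \epsilon_i = 1, \qquad (x(i),y(i)) = (v^-,v^+) \ \text{ if } \epsilon_i = -1.$$

Let $\sC = \{c_1 < \dots < c_k\}$ be the chain of Lemma \ref{lem:chain} for the set of low labels. For $0<m<k$ let $h_m$ be the subword of $g$ on the positions $i$ with $c_m \prec i \prec c_{m+1}$. Let $h_0$ and $h_k$ be the subwords on the positions $i \prec c_1$ and $i \succ c_k$. By Lemma \ref{lem:chain}(2) none of these words contains a low vertex.

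By Lemma \ref{lem:chain}(1) the monomial $\prod_m t_{x(c_m)}t_{y(c_m)}$ can only come from chains whose low positions are exactly $\sC$. The other positions of such a chain are comparable with all of $\sC$, so they belong to the words $h_m$. Summing over them, we find that the coefficient of this monomial in $\rho(g)$ is a non-zero multiple of
\begin{equation}\label{eq:final}
\Big( \prod_{m=1}^{k-1} \ell_{y(c_{m+1})}\big(\rho(h_m)p_{x(c_m)}\big) \Big) \cdot \rho(h_k) \big( p_{x(c_k)} \otimes \ell_{y(c_1)} \big) \rho(h_0).
\end{equation}
The operator on the right is non-zero since $\rho(h_0)$ and $\rho(h_k)$ are invertible. Each scalar factor is non-zero by Lemma \ref{lem:nc} below, combined with Lemma \ref{lem:j}, equation \eqref{eq:a0} and Proposition \ref{prop:gp}(2). So \eqref{eq:final} is non-zero and $\rho(g) \ne 1$. This proves Theorem \ref{thm:inv}.

\begin{lem}\label{lem:nc}
Let $0<m<k$ and write $x = x(c_m)$, $y = y(c_{m+1})$ and $h = h_m$. Then $hxh^{-1}$ does not commute with $y$ in $A_{\Gamma^+}$.
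\end{lem}
\begin{proof}
Suppose $h$ is empty. Then nothing lies between $c_m$ and $c_{m+1}$ in the order $\prec$, so their labels are equal or non-adjacent. If the labels are equal then $\epsilon_{c_m} = \epsilon_{c_{m+1}}$, because $g$ is reduced. In either case $x$ and $y$ are distinct non-adjacent vertices of $\Gamma^+$.

Now suppose $h$ is non-empty. We show that the word
$$y\, h\, x\, h^{-1} y^{-1} h\, x^{-1} h^{-1}$$
is reduced. First, $h$ is reduced. Indeed, two inverse letters $z,z^{-1}$ of $h$ are separated in $g$ by a letter outside $\st(z)$. That letter lies between them in the order $\prec$, so it belongs to $h$.

Next let $z^{\pm 1}$ be a letter of $h$. Its position is joined to $c_{m+1}$ by an increasing sequence of positions in which consecutive labels interact. Since $z$ is not low the label changes at some point, and the first new label lies outside $\st(z)$. So in the word $yhx$ there is a letter outside $\st(z)$ to the left of our letter. In the same way there is one to its right. This rules out cancellation between letters in different copies of $h^{\pm 1}$.

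Finally, a $\prec$-maximal position of $h$ has its label outside $\st(y)$ and a $\prec$-minimal one has its label outside $\st(x)$. Any two of the displayed letters $x^{\pm 1}, y^{\pm 1}$ are separated by a whole copy of $h^{\pm 1}$, so they cannot cancel either.
\end{proof}

\section{Automorphism Groups}\label{s4}

\subsection{Two reductions}

Let $\Gamma'$ be obtained from $\Gamma$ by deleting its $k$ central vertices. Then $\Gamma'$ has no central vertex and $A_\Gamma = \Z^k \times A_{\Gamma'}$ has centre $\Z^k$. An automorphism acting trivially on both $A_\Gamma/\Z^k$ and the abelianization is trivial. So we have an embedding
$$\Aut(A_\Gamma) \hookrightarrow \Aut(A_{\Gamma'}) \times \GL_{|\Gamma|}(\Z),$$
and it takes $\Tv(A_\Gamma)$ into $\Tv(A_{\Gamma'}) \times \GL_{|\Gamma|}(\Z)$. The conditions \eqref{T1}, \eqref{T2} and the absence of SILs all pass from $\Gamma$ to $\Gamma'$. Hence, when proving linearity, we can assume that there is no central vertex.

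Next let $\rho$ be a faithful finite-dimensional representation of a group $A$. The automorphisms $\alpha$ with $\rho \circ \alpha \cong \rho$ form a subgroup $O_\rho \subset \Aut(A)$ containing the inner automorphisms. For $\alpha \in O_\rho$ the map $\rho(g) \mapsto \rho(\alpha(g))$ is a conjugation, so it extends uniquely to a linear automorphism of the span of $\rho(A)$. This is a faithful representation of $O_\rho$.

\subsection{Proof of Theorem \ref{main2}: the group $\Tv(A_\Gamma)$}

Necessity is Corollary \ref{cor:nec}. Conversely, suppose $\Gamma$ satisfies \eqref{T1} and \eqref{T2} and has no central vertex. For $a$ high, let $\sP_a$ consist of the singletons $\{v\}$ with $v \le a$ and, if it is non-empty, the set $R_a$ of all remaining vertices outside $\st(a)$.

To check (P2), let $a \ne b$ be non-adjacent high vertices. Then $b \in R_a$ and $a \in R_b$. A part of $\sP_a$ not containing $b$ has the form $\{v\}$ with $v \le a$. Since $\lk(v) \subset \lk(a)$, the vertex $v$ is not adjacent to $b$. By \eqref{T2} it is not dominated by $b$. So $v \in R_b$, as required.

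Theorem \ref{thm:inv} now gives a faithful $\rho$ with $\Tv(A_\Gamma) \subset O_\rho$. \qed

\subsection{Proof of Theorem \ref{main1}: graphs without SILs}

Necessity again follows from Corollary \ref{cor:nec}. Conversely, suppose $\Gamma$ has no SIL, satisfies \eqref{T1} and has no central vertex. If $v$ were dominated by distinct non-adjacent vertices $w,w'$ then $\{v\}$ would be a component of $\Gamma \setminus (\lk(w) \cap \lk(w'))$. So \eqref{T2} holds.

For $a$ high let $\sP_a$ be the set of all components of $\Gamma \setminus \st(a)$. Then (P1) is clear. For (P2), let $b \notin \st(a)$ and let $C \in \sP_a$ be a component not containing $b$. No vertex of $C$ is adjacent to $b$, so $C$ is a connected subset of $\Gamma \setminus \st(b)$. All neighbours of $C$ outside $C$ lie in $\lk(a)$. They do not all lie in $\lk(b)$, since $a,b$ is not a SIL. So one of them joins $C$ to $a$ inside $\Gamma \setminus \st(b)$.

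Theorem \ref{thm:inv} gives a faithful $\rho$ such that $O_\rho$ contains all transvections and all partial conjugations by high vertices. If $v$ is not high, say $v \le w$, then $\lk(v) \cap \lk(w) = \lk(v)$. As $v,w$ is not a SIL, every component of $\Gamma \setminus \st(v)$ contains $w$. So there is only one component and every partial conjugation by $v$ is inner.

Thus $O_\rho$ has finite index in $\Aut(A_\Gamma)$. Inducing a faithful representation of $O_\rho$ gives one of $\Aut(A_\Gamma)$. \qed

\subsection{Proof of Theorem \ref{main3}: chordal graphs}

The graphs defining $\Z^k$ and $\Z^k \times F_2$ have no SIL and satisfy \eqref{T1}, so Theorem \ref{main1} applies to them.

Conversely, suppose $\Gamma$ is chordal and $\Aut(A_\Gamma)$ is linear. Then $\Gamma'$ is chordal, has no central vertex and satisfies \eqref{T1} and \eqref{T2}. Every non-empty chordal graph has a vertex whose link is complete \cite{di}. If some component of $\Gamma'$ contained an edge, such a vertex of that component would be dominated by one of its neighbours, contrary to \eqref{T1}. So $\Gamma'$ has no edges. By \eqref{T2} it has at most two vertices, and it cannot have exactly one. Hence $A_{\Gamma'}$ is trivial or $F_2$. \qed

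\section{Some final remarks}

\subsection{Why characteristic zero?}\label{s:char}

Let $\Gamma$ consist of a cycle $c_1, \dots, c_8$ together with a vertex $w$ joined to $c_1$, $c_3$ and $c_5$. It has no triangles and no leaves, so it satisfies \eqref{T1}, and one checks directly that it has no SIL. Hence $\Aut(A_\Gamma)$ is linear over $\C$.

Both $c_2$ and $c_4$ are dominated by $w$. The automorphism $c_2 \mapsto c_2w$, $c_4 \mapsto c_4w^2$ and the conjugations by $w,c_2,c_4$ generate Gersten's group $F_3 \rtimes \Z$ \cite{ge}. This group has no faithful representation in positive characteristic \cite{but}. So the characteristic in Theorems \ref{main1} and \ref{main2} cannot be changed. By \cite{ge} Gersten's group also has no proper semisimple action on a CAT(0) space, so in this example $\Aut(A_\Gamma)$ does not virtually embed in a right-angled Artin group.

\subsection{What about the remaining graphs?}\label{s:rest}

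By Theorem \ref{main2}, any further obstruction to linearity must involve partial conjugations. The disjoint union of three pentagons shows what is left. It has no transvections, and its automorphism group contains the McCool group of automorphisms of $F_3$ sending each generator to a conjugate of itself. As far as we know the linearity of the McCool groups is open (see \cite{ba}), and the methods of this paper do not decide it.

\end{document}
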